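\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\vn}{\overline{\otimes}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of Haagerup $L^p$-spaces]
{On the characterization of Haagerup non-commutative $L^p$-spaces by the extension of positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi$ be a normal faithful state, with density $D$, on a von Neumann algebra $M$. For $0\leq a,b\leq\frac12$, the Haagerup norm $\norm{D^axD^b}_{1/(a+b)}$ is multiplicative on tensor products and is contracted by every Markov map, that is, every unital completely positive state preserving map. We prove two converses, valid for arbitrary von Neumann algebras. First, these are the only multiplicative norms for which all Markov maps are bounded. Second, they control the action of Markov maps on tensor powers: if $x$ and $y$ have the same mean, satisfy an obvious compatibility with adjoints, and if each of these norms is strictly smaller at $y$ than at $x$, then some Markov map sends $x^{\otimes n}$ to $y^{\otimes n}$ for every large $n$. We also show that any multiplicative functional which decreases under Markov maps is a weighted geometric product of these norms, for a unique measure on $[0,\frac12]^2$.
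\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification:} 46L51, 46L52, 46L53.

\smallskip
\noindent
{\it Key words:} Non-commutative $L^p$-spaces, Markov maps, tensor powers, majorization.

\section{Introduction}\label{Intro}
Consider a von Neumann algebra $M$ together with a normal faithful state $\varphi$. A map between two such pairs will be called a Markov map if it is unital, completely positive and state preserving. Suppose for a moment that the states are traces. Then the norms $\varphi(\vert x\vert^p)^{1/p}$ are contracted by Markov maps, and they are multiplicative: the norm of $x\otimes y$ is the product of the norms of $x$ and $y$. Such formal properties are very restrictive. The $\ell^p$-norms are the only multiplicative symmetric norms on finite sequences \cite{FPP,AN}, and Aubrun-Nechita \cite{AN} gave similar characterizations of the $L^p$-norms of random variables and of the Schatten norms.

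For a general state, the definition of an $L^p$-norm goes through modular theory. If $L^p(M,\varphi)$ is the Haagerup space and $D\in L^1(M,\varphi)$ is the density of $\varphi$, Kosaki's embeddings \cite{Ko} provide a two-parameter family of norms on $M$,
\begin{equation}\label{Def}
\norm{x}_\alpha=\bignorm{D^axD^b}_{L^p(M,\varphi)},\qquad
\alpha=(a,b)=\Bigl(\frac{1-\theta}{p},\frac{\theta}{p}\Bigr),
\end{equation}
where $1\leq p\leq\infty$ and $0\leq\theta\leq1$. Haagerup-Junge-Xu \cite[Section 5]{HJX} proved that Markov maps are contractive for these norms when $\theta=\frac12$, and asked what happens for other values of $\theta$. Le Merdy-Zadeh \cite{LZ} proved boundedness when $p\geq2$ or $1-p/2\leq\theta\leq p/2$, which means exactly that $\alpha$ belongs to the square
$$
Q=\bigl[0,\tfrac12\bigr]\times\bigl[0,\tfrac12\bigr].
$$
They found unbounded Markov maps when $\vert2\theta-1\vert>\sqrt{p-1}$, and left the remaining parameters open.

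Two broader problems lie behind this one. The first is to find all the multiplicative norms to which Markov maps extend, without assuming that they have the form (\ref{Def}). The second is to decide whether the $L^p$-inequalities account for all the constraints on a Markov map. Our main result solves the first problem. Suppose that a norm $\N$ is given on every pair $(M,\varphi)$, invariantly under isomorphisms, and that $\N(x\otimes y)=\N(x)\N(y)$. We show that
$$
\hbox{\it all Markov maps are $\N$-bounded}\quad\Longleftrightarrow\quad
\N=\norm{\,\cdot\,}_\alpha\ \hbox{\it for some}\ \alpha\in Q,
$$
see Theorem \ref{Main}, which also covers norms that are multiplicative up to a constant. Thus the Haagerup norms are determined by axioms which involve neither modular theory nor any continuity assumption. If all unital positive state preserving maps are to be bounded, only the symmetric norms of \cite{HJX} remain. The parameters left open in \cite{LZ} are settled along the way, see Corollary \ref{Cor}. It matters here that Markov maps need not commute with the modular groups: for the smaller class of those which do, there are other multiplicative norms, see Remark \ref{Exotic}.

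The proof rests on a solution of the second problem for tensor powers. This is a majorization theorem of Hardy-Littlewood-P\'olya type, for arbitrary states and for operators which need not be normal. Let $x\in(M,\varphi)$ and $y\in(N,\psi)$ be both self-adjoint, or assume that $x$ and $x^*$ are linearly independent. We show that if
$$
\varphi(x)=\psi(y)\qquad\hbox{and}\qquad\norm{y}_\alpha<\norm{x}_\alpha\quad\hbox{for all}\ \alpha\in Q,
$$
then for every large $n$ there is a Markov map $T$ with $T(x^{\otimes n})=y^{\otimes n}$. The non-strict inequalities are necessary. One map $T$ can even be chosen for finitely many pairs $(x,y)$ at once, see Theorem \ref{Exact}. We deduce in Theorem \ref{Rep} that every multiplicative functional which decreases under Markov maps has the form $\exp\int_Q\log\norm{x}_\alpha\,d\mu(\alpha)$, for a unique measure $\mu$.

The closest earlier results concern pairs of states. Mu-Pomatto-Strack-Tamuz \cite{MPST} compared tensor powers of pairs of probability measures by means of R\'enyi divergences and deduced an integral representation of additive divergences. Our passage from Theorem \ref{Exact} to Theorem \ref{Rep} follows their scheme. For matrices, Perry-Vrana-Werner \cite{PVW} treated asymptotic submajorization of pairs of positive operators. Verhagen-Tomamichel-Haapasalo \cite{VTH} treated exact conversion for pairs which split into blocks of rank one, and their parameter set is $Q$ up to a change of variables. See also \cite{Add} for additive R\'enyi divergences of matrices, and \cite{Lo} for axioms determining the relative entropy on von Neumann algebras. These works do not classify norms. Petz's description of monotone metrics \cite{Pe} does, but only Hilbertian ones on matrix algebras.

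Section \ref{Problem} fixes the notation and states the problem. Section \ref{Powers} gives a formula for $\norm{x}_\alpha$ in terms of bounded operators only. In Section \ref{Atoms}, this formula is used to compare $x^{\otimes n}$, in both directions, with weighted $2\times2$ matrix units. The majorization and uniqueness theorems are proved in Sections \ref{Major} and \ref{Unique}, respectively.

\section{The uniqueness problem}\label{Problem}
By a probability space we mean a pair $(M,\varphi)$ as in the introduction, and we often omit the state. The reader may restrict to separable preduals throughout. The tensor products $M\vn N$, $M^{\otimes n}$ and $M^{\otimes\infty}$ carry the product states, and a finite direct sum carries the average of the states of its summands.

\subsection{The Haagerup norms}
We refer to \cite[Chapter 9]{Hiai} for the spaces $L^p(M,\varphi)$, H\"older's inequality, and the duality given by the functional $\Tr$ on $L^1(M,\varphi)$. For $\alpha=(a,b)$ with $a,b\geq0$ and $a+b\leq1$, we write $p=1/(a+b)$ and define the norm $\norm{\,\cdot\,}_\alpha$ by (\ref{Def}). For $\alpha=0$ this is the operator norm $\norm{\,\cdot\,}$. By \cite[Lemma 5, Theorem 6 and Corollary 7]{KU}, we have
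\begin{equation}\label{Mult}
\norm{x\otimes y}_\alpha=\norm{x}_\alpha\norm{y}_\alpha.
\end{equation}
For $p<\infty$ we have $\norm{x\oplus y}_\alpha^p=\frac12(\norm{x}_\alpha^p+\norm{y}_\alpha^p)$. Hence for all $\alpha$,
\begin{equation}\label{Sum}
\tfrac12\max\{\norm{x}_\alpha,\norm{y}_\alpha\}\leq\norm{x\oplus y}_\alpha\leq\max\{\norm{x}_\alpha,\norm{y}_\alpha\}.
\end{equation}
If $\varphi=\tau(d\,\cdot\,)$ for a normal faithful finite trace $\tau$, then \cite[Lemma 3.1]{LZ} gives
\begin{equation}\label{Tracial}
\norm{x}_\alpha=\tau\bigl(\vert d^axd^b\vert^p\bigr)^{1/p},\qquad p<\infty.
\end{equation}
For $s,t>0$, define $\omega_{s,t}(X)=sX_{11}+tX_{22}$ on $M_2$, and let $e_{ij}$ be the matrix units. In $(M_2,\omega_{s,1-s})$ we have
\begin{equation}\label{Unit}
\norm{e_{12}}_\alpha=s^a(1-s)^b.
\end{equation}
In particular, different values of $\alpha$ give different norms.

We shall use the non-degenerate sesquilinear form
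$$
\langle x,z\rangle=\Tr\bigl(D^{\frac12}xD^{\frac12}z^*\bigr),\qquad x,z\in M.
$$
It is real on self-adjoint elements, and $\langle x\otimes y,z\otimes w\rangle=\langle x,z\rangle\langle y,w\rangle$. If $z\geq0$, then $\langle\,\cdot\,,z\rangle$ is a positive functional dominated by $\norm{z}\varphi$. For $\alpha\in Q$, set $\alpha'=(\frac12-a,\frac12-b)\in Q$. The space $D^{\frac12-a}MD^{\frac12-b}$ is dense in $L^{p'}(M,\varphi)$, where $p'$ is conjugate to $p$, by \cite[Lemma 1.1]{JX}. Therefore
\begin{equation}\label{Dual}
\norm{x}_\alpha=\sup_{z\neq0}\frac{\vert\langle x,z\rangle\vert}{\norm{z}_{\alpha'}},\qquad\alpha\in Q.
\end{equation}
The {\it profile} of a non-zero $x\in M$ is the function $P_x\colon Q\to\Rdb$ given by
$$
P_x(\alpha)=\log\norm{x}_\alpha.
$$

\subsection{Markov maps}
We call $T\colon(M,\varphi)\to(N,\psi)$ {\it sub-Markov} if it is completely positive, $T(1)\leq1$ and $\psi\circ T\leq\varphi$. We use this term also when $\varphi,\psi$ are normal faithful positive functionals of arbitrary mass. Sub-Markov maps are automatically normal, and they are stable under composition and tensor products. Given such a map between probability spaces, we define $\widetilde T$ on $M\vn N$ by
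\begin{equation}\label{Tilde}
\widetilde T(w)=1\otimes T\bigl((I_M\otimes\psi)(w)\bigr).
\end{equation}
This map is sub-Markov, it is Markov if $T$ is, and $\widetilde T(x\otimes1)=1\otimes T(x)$.

\begin{proposition}\label{Contr}
Let $T$ be a sub-Markov map between probability spaces. Then $\norm{T(x)}_\alpha\leq\norm{x}_\alpha$ for all $x$ and all $\alpha\in Q$.
\end{proposition}

\begin{proof}
The case $\alpha=0$ is clear. Otherwise, \cite[Theorems 4.1 and 4.3]{LZ} assert that any sub-Markov map from a probability space into itself is bounded for $\norm{\,\cdot\,}_\alpha$. By (\ref{Tilde}) and (\ref{Mult}), we may assume that $T$ maps $M$ into itself. Apply this result to $\bigoplus_{n\geq1}T^{\otimes n}$, with the state $\bigoplus_n2^{-n}\varphi^{\otimes n}$. We obtain $\norm{T(x)}_\alpha^n\leq C\norm{x}_\alpha^n$ for all $n$, and the result follows.
\end{proof}

An {\it invariant norm} is a rule $\N$ assigning a norm to each probability space, in such a way that state preserving $*$-isomorphisms are isometric. Given $\kappa\geq1$, we say that $\N$ is {\it $\kappa$-multiplicative} if
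$$
\kappa^{-1}\N(x)\N(y)\leq\N(x\otimes y)\leq\kappa\,\N(x)\N(y)
$$
for all elements $x,y$ of any two probability spaces.

\begin{question}\label{Qu}
For which $\kappa$-multiplicative invariant norms is every Markov map $T\colon(M,\varphi)\to(M,\varphi)$ bounded?
\end{question}

The bound is allowed to depend on $T$. So we only ask that each Markov map extends to the completion of $M$.

\section{Computing $\norm{x}_\alpha$ on tensor powers}\label{Powers}
Let $\D(M)$ be the set of all positive invertible $h\in M$ with $\varphi(h)\leq1$. For $\alpha=(a,b)\in Q$ and $x\in M$, we set
$$
m_\alpha(x)=\inf\bigl\{\norm{h^{-a}xk^{-b}}\,:\,h,k\in\D(M)\bigr\}.
$$
We will recover $\norm{x}_\alpha$ from the numbers $m_\alpha(x^{\otimes n})$. This is a two-parameter counterpart, for arbitrary $x$, of the equality between sandwiched and regularized measured R\'enyi divergences \cite{MO,HMT}. The method, which combines Haagerup's reduction with a spectral decomposition of the density, was used for hypothesis testing in \cite{JL}.

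\begin{lemma}\label{m}
Let $\alpha\in Q$.
\begin{itemize}
\item[(1)] We have $m_\alpha(x\otimes y)\leq m_\alpha(x)m_\alpha(y)$.
\item[(2)] $m_\alpha$ is a semi-norm, and $m_\alpha(T(x))\leq m_\alpha(x)$ for any Markov map $T$.
\item[(3)] We have $\norm{x}_\alpha\leq m_\alpha(x)$.
\item[(4)] If $\alpha\neq0$, then $m_\alpha(x)\leq\varphi(\vert x^*\vert^p)^a\,\varphi(\vert x\vert^p)^b$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), note that $\norm{h^{-a}xk^{-b}}\leq1$ if and only if
\begin{equation}\label{Block}
\begin{pmatrix}h^{2a}&x\\x^*&k^{2b}\end{pmatrix}\geq0.
\end{equation}
Since $2a,2b\in[0,1]$, the functions $t^{2a}$ and $t^{2b}$ are operator concave. Hence the triples $(x,h,k)$ satisfying (\ref{Block}) form a convex set, and $m_\alpha$ is a semi-norm. If $T\colon M\to N$ is a Markov map, then $T(\D(M))\subset\D(N)$. Moreover $T(h^{2a})\leq T(h)^{2a}$ and $T(k^{2b})\leq T(k)^{2b}$, by the operator Jensen inequality \cite{Choi}. Thus (\ref{Block}) passes to $(T(x),T(h),T(k))$.

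For (3), let $h\in\D(M)$. The inclusion into $M$ of the abelian von Neumann algebra generated by $h$ is a Markov map. Hence $\norm{h^a}_{(a,0)}\leq\varphi(h)^a\leq1$, by Proposition \ref{Contr} and (\ref{Tracial}). In the same way, $\norm{k^b}_{(0,b)}\leq1$ for $k\in\D(M)$. It remains to apply H\"older's inequality to
$$
D^axD^b=(D^ah^a)(h^{-a}xk^{-b})(k^bD^b).
$$

For (4), let $h=\vert x^*\vert^p+\varepsilon$ and $k=\vert x\vert^p+\varepsilon$. Then $h^{-a}xk^{-b}=xk^{-1/p}$ is a contraction, so $m_\alpha(x)\leq\varphi(h)^a\varphi(k)^b$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{Finite}
Assume that $\varphi=\tau(d\,\cdot\,)$, where $\tau$ is a normal faithful finite trace and $d\in M$ is positive and invertible. Let $r\geq1$ be an integer with $\norm{d}\norm{d^{-1}}\leq2^r$. Then $m_\alpha(x)\leq2r^2\norm{x}_\alpha$ for all $x\in M$ and $\alpha\in Q$.
\end{lemma}

\begin{proof}
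We may assume that $\alpha\neq0$. Choose spectral projections $e_1,\ldots,e_r$ of $d$, with sum $1$, and $\lambda_i>0$ such that $\lambda_ie_i\leq de_i\leq2\lambda_ie_i$. Let $w=e_ixe_j$. Then
$$
\varphi(\vert w^*\vert^p)\leq2\lambda_i\tau(\vert w\vert^p)\qquad\hbox{and}\qquad\varphi(\vert w\vert^p)\leq2\lambda_j\tau(\vert w\vert^p).
$$
Further $\lambda_i^a\lambda_j^bw=(\lambda_i^ad^{-a}e_i)\,d^axd^b\,(\lambda_j^bd^{-b}e_j)$, where the two outer factors are contractions. By Lemma \ref{m}(4) and (\ref{Tracial}),
$$
m_\alpha(w)\leq2\lambda_i^a\lambda_j^b\,\tau(\vert w\vert^p)^{1/p}\leq2\norm{x}_\alpha.
$$
We conclude by summing over $i$ and $j$.
\end{proof}

\begin{theorem}\label{Formula}
For any probability space $(M,\varphi)$, any $x\in M$ and any $\alpha\in Q$,
$$
\norm{x}_\alpha=\lim_nm_\alpha(x^{\otimes n})^{1/n}=\inf_nm_\alpha(x^{\otimes n})^{1/n}.
$$
\end{theorem}

\begin{proof}
We may assume that $\alpha\neq0$. By (\ref{Mult}) and Lemma \ref{m}(3), it suffices to bound the upper limit by $\norm{x}_\alpha$.

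Haagerup's reduction theorem \cite[Theorem 2.1]{HJX} provides a probability space $(R,\rho)$ containing $(M,\varphi)$, an increasing sequence of von Neumann subalgebras $R_j$ with $w^*$-dense union, and $\rho$-preserving conditional expectations $E\colon R\to M$ and $E_j\colon R\to R_j$. Each $(R_j,\rho)$ satisfies the assumption of Lemma \ref{Finite}, for some integer $r_j$. Indeed $R_j$ is constructed as the centralizer of a functional $\rho(d_j^{-1}\cdot\,)$, where $d_j\in R_j$ is positive and invertible.

Write $x=y_j+z_j$ with $y_j=E_j(x)$. The norm $\norm{y_j}_\alpha$, computed in $R_j$, is at most $\norm{x}_\alpha$. Lemma \ref{Finite} for $R_j^{\otimes k}$, followed by Lemma \ref{m}(2), shows that in $R^{\otimes k}$,
$$
m_\alpha(y_j^{\otimes k})\leq2r_j^2k^2\norm{x}_\alpha^k,\qquad k\geq1.
$$
Now expand $(y_j+z_j)^{\otimes n}$. Permutations of the tensor factors are Markov maps, and so is $E^{\otimes n}$. Hence Lemma \ref{m} yields, in $M^{\otimes n}$,
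$$
m_\alpha(x^{\otimes n})\leq2r_j^2n^2\sum_{k=0}^n\binom nk\norm{x}_\alpha^k\,m_\alpha(z_j)^{n-k}
=2r_j^2n^2\bigl(\norm{x}_\alpha+m_\alpha(z_j)\bigr)^n.
$$
The upper limit is therefore at most $\norm{x}_\alpha+m_\alpha(z_j)$, for every $j$. The sequence $(z_j)$ is bounded, and $\rho(z_j^*z_j)$ and $\rho(z_jz_j^*)$ tend to $0$ by martingale convergence. Hence $m_\alpha(z_j)\to0$, by Lemma \ref{m}(4).
\end{proof}

\begin{corollary}\label{Cont}
For any $x\neq0$, the profile $P_x$ is continuous on $Q$.
\end{corollary}

\begin{proof}
By Theorem \ref{Formula}, $P_x$ is the infimum of the continuous functions $\alpha\mapsto\frac1n\log\norm{h^{-a}x^{\otimes n}k^{-b}}$. Thus all profiles are upper semicontinuous. By (\ref{Dual}), $P_x$ is then the supremum of the lower semicontinuous functions $\alpha\mapsto\log\vert\langle x,z\rangle\vert-P_z(\alpha')$.
\end{proof}

\section{The use of atoms}\label{Atoms}
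For $x\in(M,\varphi)$ and $y\in(N,\psi)$, we measure the cost of turning $x$ into $y$ by
$$
\Gamma(x,y)=\inf\Bigl\{\sum_i\vert c_i\vert\,:\,y=\sum_ic_iT_i(x)\Bigr\}.
$$
Here the sums are finite, $c_i\in\Cdb$, the $T_i\colon M\to N$ are sub-Markov, and $\varphi,\psi$ may have any mass. It is immediate that $\Gamma$ is subadditive in $y$, that $\Gamma(cx,c'y)=\vert c'/c\vert\,\Gamma(x,y)$ for non-zero scalars $c,c'$, and that
\begin{equation}\label{Rules}
\Gamma(x,z)\leq\Gamma(x,y)\Gamma(y,z),\qquad
\Gamma(x\otimes x',y\otimes y')\leq\Gamma(x,y)\Gamma(x',y').
\end{equation}
If $0\leq z\leq1$ in a probability space $M$, then $\langle\,\cdot\,,z\rangle\colon M\to\Cdb$ and $c\mapsto cz$, from $\Cdb$ into $M$, are sub-Markov. Hence for elements of probability spaces, with $x\neq0$,
\begin{equation}\label{One}
\Gamma(x,1_{\Cdb})<\infty\qquad\hbox{and}\qquad\Gamma(1_{\Cdb},y)<\infty.
\end{equation}

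Every real affine function on $Q$ can be written uniquely as
$$
\ell(a,b)=\log(c\,s^at^b),\qquad c,s,t>0.
$$
We associate with $\ell$ the element
$$
u_\ell=c\,e_{12}\in(M_2,\omega_{s,t}).
$$
We say that $w\in(M,\varphi)$ is an {\it $\ell$-atom} if $\norm{w}\leq c$ and $w=ewf$ for projections $e,f$ with $\varphi(e)\leq s$ and $\varphi(f)\leq t$. Inequalities between functions are always understood on the whole of $Q$.

\begin{lemma}\label{Models}
For any affine functions $\ell,\lambda$, we have
$$
\Gamma(u_\ell\otimes u_\lambda,u_{\ell+\lambda})\leq1\qquad\hbox{and}\qquad
\Gamma(u_\ell,u_\lambda)\leq\exp\max_Q(\lambda-\ell).
$$
\end{lemma}

\begin{proof}
For the first estimate, compress $M_2\otimes M_2$ by the projection $e_{11}\otimes e_{11}+e_{22}\otimes e_{22}$. For the second one, let $(c,s,t)$ and $(c',s',t')$ correspond to $\ell$ and $\lambda$. Let $g$ be the diagonal matrix with entries $g_1=\min\{1,s/s'\}^{1/2}$ and $g_2=\min\{1,t/t'\}^{1/2}$. Then $X\mapsto gXg$ is sub-Markov from $(M_2,\omega_{s,t})$ into $(M_2,\omega_{s',t'})$, and it multiplies $e_{12}$ by $g_1g_2$. Finally, $(g_1g_2)^{-1}$ is the maximum of $(s'/s)^a(t'/t)^b$ over $Q$.
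\end{proof}

\begin{lemma}\label{Atom}
Let $w$ be an $\ell$-atom in a probability space $(M,\varphi)$.
\begin{itemize}
\item[(1)] We have $\Gamma(u_\ell,w)\leq2$.
\item[(2)] Let $x\in M$ with $\langle x,w\rangle\neq0$, and set $\lambda(\alpha)=\log\vert\langle x,w\rangle\vert-\ell(\alpha')-\log2$. Then $\Gamma(x,u_\lambda)\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling we may assume that $c=1$. Then the matrix
$$
A=\begin{pmatrix}e&w\\w^*&f\end{pmatrix}\in M_2(M)
$$
is positive. Hence the map $T\colon M_2\to M$ given by $T(e_{ij})=\frac12A_{ij}$ is completely positive \cite[Theorem 3.14]{Pa}, and $T(1)=\frac12(e+f)\leq1$. A positive $2\times2$ matrix is dominated by twice its diagonal. Applying this to $[\varphi(A_{ij})]$, we get $\varphi\circ T\leq\omega_{s,t}$. Since $w=2T(e_{12})$, this proves (1).

For (2), set $s_1=s$, $s_2=t$, and define $S\colon M\to M_2$ by
$$
S(z)_{ij}=\frac{\langle z,A_{ij}\rangle}{2\sqrt{s_is_j}},\qquad z\in M.
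$$
Write $A=B^*B$ and let $\xi_{rj}=D^{\frac12}B_{rj}^*\in L^2(M,\varphi)$. Then $\langle z,A_{ij}\rangle=\sum_r\Tr(\xi_{ri}^*z\xi_{rj})$, which shows that $S$ is completely positive. The diagonal entries of $S(1)$ are at most $\frac12$, so $S(1)\leq1$. Further $\omega_{s,t}\circ S=\frac12\langle\,\cdot\,,e+f\rangle\leq\varphi$. Thus $S$ is sub-Markov.

Conjugation by $v={\rm diag}(i,1)$ preserves $\omega_{s,t}$, and
$$
X_{12}e_{12}=\frac14\sum_{k=0}^3i^{-k}v^kXv^{-k},\qquad X\in M_2.
$$
Hence $\Gamma(x,\vert S(x)_{12}\vert e_{12})\leq1$. This is the claim, because $e^{\lambda(a,b)}=\vert S(x)_{12}\vert s^at^b$.
\end{proof}

The next result says that $y^{\otimes n}$ is a sum of few atoms lying almost below its profile. The atoms must satisfy an estimate at all points of $Q$ simultaneously. This is achieved by operator monotonicity, which again requires $a,b\leq\frac12$.

\begin{proposition}\label{Synth}
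Let $y$ be a non-zero element of a probability space $(N,\psi)$ and let $\varepsilon>0$. For all large $n$, $y^{\otimes n}$ is a sum of at most $e^{\varepsilon n}$ terms, each of which is an $\ell$-atom for some affine function $\ell\leq n(P_y+\varepsilon)$.
\end{proposition}

\begin{proof}
By Theorem \ref{Formula}, Corollary \ref{Cont} and compactness, there exist a cover $U_1,\ldots,U_J$ of $Q$, integers $n_j\geq1$ and $h_j,k_j\in\D(N^{\otimes n_j})$ such that
$$
\bignorm{h_j^{-a}y^{\otimes n_j}k_j^{-b}}\leq e^{n_j(P_y(\alpha)+\varepsilon/2)},\qquad\alpha\in U_j.
$$
Taking tensor powers, we may assume that all the $n_j$ are equal to the same integer $m$. Write $n=\nu m+m'$ with $0\leq m'<m$, and define $h,k\in\D(N^{\otimes n})$ by
$$
h=\frac1J\sum_{j=1}^Jh_j^{\otimes\nu}\otimes1,\qquad k=\frac1J\sum_{j=1}^Jk_j^{\otimes\nu}\otimes1.
$$
We have $h_j^{\otimes\nu}\otimes1\leq Jh$, and $t^{2a}$ is operator monotone. Hence $\norm{h^{-a}(h_j^{\otimes\nu}\otimes1)^a}\leq J^a$, and similarly for $k$. Therefore, for every $j$,
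$$
\bignorm{h^{-a}y^{\otimes n}k^{-b}}\leq J\,\bignorm{h_j^{-a}y^{\otimes m}k_j^{-b}}^\nu\norm{y}^{m'}.
$$
Choosing $j$ with $\alpha\in U_j$, we find a constant $C$, independent of $n$, such that
\begin{equation}\label{Unif}
\bignorm{h^{-a}y^{\otimes n}k^{-b}}\leq Ce^{n(P_y(\alpha)+\varepsilon/2)},\qquad\alpha\in Q.
\end{equation}

Let $e_0$ be the spectral projection of $h$ for $(0,2)$, and for $i\geq1$, let $e_i$ be the one for $[2^i,2^{i+1})$. Then $\psi^{\otimes n}(e_i)\leq2^{-i}$ and $\norm{e_ih^a}\leq2^{(i+1)a}$. Since $\norm{h}$ grows at most exponentially with $n$, only $O(n)$ of these projections are non-zero. Define $f_j$ from $k$ in the same way. Then $y^{\otimes n}$ is the sum of $O(n^2)$ non-zero elements $w_{ij}=e_iy^{\otimes n}f_j$. Each $w_{ij}$ is an $\ell_{ij}$-atom, where
$$
e^{\ell_{ij}(a,b)}=\norm{w_{ij}}\,2^{-ia}2^{-jb}\leq2\bignorm{h^{-a}y^{\otimes n}k^{-b}}.
$$
The result now follows from (\ref{Unif}).
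\end{proof}

In the other direction, every $u_\ell$ lying well below the profile of $x^{\otimes n}$ can be obtained from $x^{\otimes n}$.

\begin{proposition}\label{Extr}
Let $x$ be a non-zero element of a probability space $(M,\varphi)$ and let $\varepsilon>0$. For all large $n$, we have $\Gamma(x^{\otimes n},u_\ell)\leq1$ for every affine function $\ell\leq n(P_x-\varepsilon)$.
\end{proposition}

\begin{proof}
Let $\delta=\varepsilon/5$, and first fix $\alpha\in Q$. By (\ref{Dual}), there is $z\in M$ with
$$
\log\vert\langle x,z\rangle\vert-P_z(\alpha')>P_x(\alpha)-\delta.
$$
For large $m$, decompose $z^{\otimes m}$ by Proposition \ref{Synth}, with $\delta$ in place of $\varepsilon$. One of the terms, say $w$, satisfies $\vert\langle x^{\otimes m},w\rangle\vert\geq e^{-\delta m}\vert\langle x,z\rangle\vert^m$. It is an atom for an affine function dominated by $m(P_z+\delta)$. If $\delta m\geq\log2$, Lemma \ref{Atom}(2) then gives an affine function $\lambda$ such that
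$$
\Gamma(x^{\otimes m},u_\lambda)\leq1\qquad\hbox{and}\qquad\lambda(\alpha)>m\bigl(P_x(\alpha)-4\delta\bigr).
$$
The last inequality persists in a neighbourhood of $\alpha$. By compactness, we obtain finitely many pairs $(m_j,\lambda_j)$ with
$$
\Gamma(x^{\otimes m_j},u_{\lambda_j})\leq1\qquad\hbox{and}\qquad\max_j\frac{\lambda_j}{m_j}\geq P_x-4\delta.
$$

Now let $\ell\leq n(P_x-\varepsilon)$ be affine. Then $\max_j\lambda_j/m_j\geq\ell/n+\delta$. These functions are affine and $Q$ is compact and convex. So the minimax theorem provides numbers $t_j\geq0$, with sum $1$, such that
$$
\sum_jt_j\frac{\lambda_j}{m_j}\geq\frac\ell n+\delta.
$$
Let $\nu_j=\lfloor nt_j/m_j\rfloor$, and set $n'=\sum_j\nu_jm_j$ and $\Lambda=\sum_j\nu_j\lambda_j$. Then
$$
0\leq n-n'\leq\sum_jm_j\qquad\hbox{and}\qquad\Lambda\geq\ell+n\delta-\sum_j\max_Q\vert\lambda_j\vert.
$$
By (\ref{Rules}) and Lemma \ref{Models}, $\Gamma(x^{\otimes n'},u_\Lambda)\leq1$. Using (\ref{One}) and Lemma \ref{Models} once more, we deduce that
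$$
\Gamma(x^{\otimes n},u_\ell)\leq\Gamma(x,1_{\Cdb})^{n-n'}\,\Gamma(u_\Lambda,u_\ell)\leq Ce^{-n\delta},
$$
where $C$ depends neither on $n$ nor on $\ell$.
\end{proof}

\section{Majorization results}\label{Major}
In this section, $(M,\varphi)$ and $(N,\psi)$ are arbitrary probability spaces. We first compute the exponential cost of turning $x^{\otimes n}$ into $y^{\otimes n}$.

\begin{theorem}\label{Rate}
For any non-zero $x\in M$ and any $y\in N$,
$$
\lim_n\Gamma(x^{\otimes n},y^{\otimes n})^{1/n}=\max_{\alpha\in Q}\frac{\norm{y}_\alpha}{\norm{x}_\alpha}.
$$
\end{theorem}

\begin{proof}
We may assume that $y\neq0$. Let $\beta=\max_Q(P_y-P_x)$. By Proposition \ref{Contr} and (\ref{Mult}), we have $\Gamma(x^{\otimes n},y^{\otimes n})\geq e^{n\beta}$.

Conversely, let $\varepsilon>0$, let $n$ be large and decompose $y^{\otimes n}$ by Proposition \ref{Synth}. Each term $w$ is an $\ell$-atom, where $\ell-n(\beta+2\varepsilon)\leq n(P_x-\varepsilon)$. Proposition \ref{Extr} gives $\Gamma(x^{\otimes n},u_\ell)\leq e^{n(\beta+2\varepsilon)}$, and Lemma \ref{Atom}(1) gives $\Gamma(u_\ell,w)\leq2$. Summing over the terms, we obtain $\Gamma(x^{\otimes n},y^{\otimes n})\leq2e^{n(\beta+3\varepsilon)}$.
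\end{proof}

When this limit is less than $1$, the linear combinations in the definition of $\Gamma$ can be replaced by a single Markov map.

\begin{theorem}\label{Exact}
Let $x_1,\ldots,x_r\in M$ and $y_1,\ldots,y_r\in N$ satisfy the following conditions.
\begin{itemize}
\item[(i)] $\varphi(x_i)=\psi(y_i)$ for all $i$.
\item[(ii)] Any relation $x_i=cx_j$ or $x_i=cx_j^*$, with $c\in\Cdb$, also holds for $y_i$ and $y_j$.
\item[(iii)] $\norm{y_i}_\alpha<\norm{x_i}_\alpha$ for all $i$ and all $\alpha\in Q$.
\end{itemize}
Then for every large $n$, there is a Markov map $T\colon M^{\otimes n}\to N^{\otimes n}$ such that
$$
T(x_i^{\otimes n})=y_i^{\otimes n},\qquad i=1,\ldots,r.
$$
Conversely, if such a map exists for some $n$, then $\norm{y_i}_\alpha\leq\norm{x_i}_\alpha$ for all $i$ and all $\alpha\in Q$.
\end{theorem}

\begin{proof}
The converse follows from Proposition \ref{Contr} and (\ref{Mult}).

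By (iii), the $x_i$ are non-zero. By (ii), we may discard some indices and assume that $x_i$ is proportional neither to $x_j$ nor to $x_j^*$ when $i\neq j$. Multiplying each pair $(x_i,y_i)$ by a scalar, we may also assume that for each $i$, either $x_i$ and $y_i$ are self-adjoint, or $x_i$ and $x_i^*$ are linearly independent. We set $\mathbb K_i=\Rdb$ in the first case and $\mathbb K_i=\Cdb$ in the second one.

We first look for a positive invertible element which is orthogonal to a tensor power of $x_i$. Fix $i$ and consider the convex cones
$$
W_k=\bigl\{\langle x_i^{\otimes k},z\rangle\,:\,z\in M^{\otimes k}\ \hbox{positive and invertible}\bigr\}\subset\Cdb.
$$
We claim that $0\in W_k$ for some $k$. Suppose that $0\notin W_1$. If all elements of $W_1$ had the same argument, then $D^{\frac12}x_iD^{\frac12}$ would be a scalar multiple of a positive element. For $\alpha=(\frac12,\frac12)$, this would give
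$$
\norm{x_i}_\alpha=\vert\varphi(x_i)\vert=\vert\psi(y_i)\vert\leq\norm{y_i}_\alpha,
$$
contrary to (iii). So $W_1$ contains numbers $\zeta,\zeta'$ such that $\zeta'/\zeta$ has an argument $\eta\in(0,\pi]$. Then $W_k$ contains $\zeta^k(\zeta'/\zeta)^j$ for $0\leq j\leq k$. When $k\eta\geq\pi$, the convex hull of these points contains $0$, which proves the claim.

Take the tensor product of the elements $z$ thus obtained for $i=1,\ldots,r$, and add factors equal to $1$. We get an integer $k\geq2r$ and a positive invertible $z_0\in M^{\otimes k}$ such that
$$
\langle x_j^{\otimes k},z_0\rangle=0,\qquad j=1,\ldots,r.
$$

The set $\{x_1,x_1^*,\ldots,x_r,x_r^*\}$ consists of at most $k$ pairwise non-proportional vectors, so their $k$-th tensor powers are linearly independent. Since the form $\langle\,\cdot\,,\cdot\,\rangle$ is real and non-degenerate on self-adjoint elements, the map $z\mapsto(\langle x_j^{\otimes k},z\rangle)_j$ sends the self-adjoint part of $M^{\otimes k}$ onto $\mathbb K_1\times\cdots\times\mathbb K_r$. Choose a real linear right inverse, and add a large multiple of $z_0$ to its values. This yields a constant $C$ and, for every $i$ and every $c\in\mathbb K_i$ with $\vert c\vert=1$, a positive functional $g_{i,c}$ on $M^{\otimes k}$ such that
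$$
g_{i,c}\leq C\varphi^{\otimes k}\qquad\hbox{and}\qquad g_{i,c}(x_j^{\otimes k})=c\,\delta_{ij},\quad j=1,\ldots,r.
$$

By (\ref{Rules}), (\ref{One}), (iii) and Theorem \ref{Rate},
$$
\Gamma\bigl(x_i^{\otimes(n-k)},y_i^{\otimes n}\bigr)\leq\Gamma\bigl(1_{\Cdb},y_i^{\otimes k}\bigr)\,
\Gamma\bigl(x_i^{\otimes(n-k)},y_i^{\otimes(n-k)}\bigr)\longrightarrow0.
$$
Hence for large $n$, there are sub-Markov maps $T_{i\nu}\colon M^{\otimes(n-k)}\to N^{\otimes n}$ and scalars $c_{i\nu}$ such that
$$
y_i^{\otimes n}=\sum_\nu c_{i\nu}T_{i\nu}\bigl(x_i^{\otimes(n-k)}\bigr)\qquad\hbox{and}\qquad\sum_{i,\nu}\vert c_{i\nu}\vert\leq\frac1{2C}.
$$
Taking real parts when $\mathbb K_i=\Rdb$, and removing zero terms, we may assume that $c_{i\nu}\in\mathbb K_i\setminus\{0\}$. Define $S\colon M^{\otimes n}\to N^{\otimes n}$ by
$$
S=\sum_{i,\nu}\vert c_{i\nu}\vert\;g_{i,c_{i\nu}/\vert c_{i\nu}\vert}\otimes T_{i\nu}.
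$$
Then $2S$ is sub-Markov and $S(x_j^{\otimes n})=y_j^{\otimes n}$ for all $j$. Finally, set
$$
T(w)=S(w)+\frac{\varphi^{\otimes n}(w)-\psi^{\otimes n}(S(w))}{1-\psi^{\otimes n}(S(1))}\,\bigl(1-S(1)\bigr),\qquad w\in M^{\otimes n}.
$$
The second term is a positive functional times a positive element, so $T$ is completely positive. It is unital and state preserving by construction. By (i), the second term vanishes at each $x_j^{\otimes n}$.
\end{proof}

The non-strict inequalities also have an exact meaning, with no restriction on $x$ and $y$. The direct sum in the next proof is the standard catalyst of \cite{DFLY}.

\begin{corollary}\label{Cat}
For non-zero $x\in M$ and $y\in N$, the following are equivalent.
\begin{itemize}
\item[(i)] $\norm{y}_\alpha\leq\norm{x}_\alpha$ for all $\alpha\in Q$.
\item[(ii)] For every $c\in(0,1)$, there exist a non-zero element $z$ of a probability space and a Markov map $T$ such that $T(x\otimes z)=cy\otimes z$.
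\end{itemize}
\end{corollary}

\begin{proof}
Proposition \ref{Contr} and (\ref{Mult}) show that (ii) implies (i). Assume (i), and let $X=x\otimes e_{12}$ and $Y=cy\otimes e_{12}$, where $M_2$ carries its normalized trace. These elements have mean zero and $X,X^*$ are linearly independent. By Theorem \ref{Exact}, a Markov map $T_0$ sends $X^{\otimes n}$ to $Y^{\otimes n}$ for some $n$. Let
$$
Z=\bigoplus_{k=0}^{n-1}X^{\otimes k}\otimes Y^{\otimes(n-1-k)}.
$$
Up to permutations, $X\otimes Z$ and $Y\otimes Z$ have the same summands, except that $X^{\otimes n}$ is replaced by $Y^{\otimes n}$. Apply $T_0$ on that summand, and take $z=e_{12}\otimes Z$.
\end{proof}

\section{Uniqueness results}\label{Unique}
We can now answer Question \ref{Qu}.

\begin{theorem}\label{Main}
Let $\N$ be a $\kappa$-multiplicative invariant norm. The following are equivalent.
\begin{itemize}
\item[(i)] Every Markov map from a probability space into itself is bounded for $\N$.
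\item[(ii)] There exists $(a,b)\in[0,\frac12]^2$ such that
$$
\kappa^{-1}\N(x)\leq\bignorm{D^axD^b}_{L^{1/(a+b)}(M,\varphi)}\leq\kappa\,\N(x)
$$
for every probability space $(M,\varphi)$ and every $x\in M$.
\end{itemize}
In this case, $(a,b)$ is unique.
\end{theorem}

We will deduce this theorem from the following one, in which no triangle inequality is assumed.

\begin{theorem}\label{Rep}
Let $F$ assign a number $F(x)>0$ to every non-zero element of every probability space. Assume that $F(x\otimes y)=F(x)F(y)$, and that $F(T(x))\leq F(x)$ whenever $T$ is a Markov map between probability spaces and $T(x)\neq0$. Then there is a unique finite positive Borel measure $\mu$ on $Q$ such that
$$
\log F(x)=\int_Q\log\norm{x}_\alpha\,d\mu(\alpha),\qquad x\neq0.
$$
Conversely, every such measure defines a functional with these two properties.
\end{theorem}

\begin{proof}
The converse follows from (\ref{Mult}), Proposition \ref{Contr} and Corollary \ref{Cont}. Let $f=\log F$. We claim that
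\begin{equation}\label{Mono}
P_y\leq P_x\quad\Longrightarrow\quad f(y)\leq f(x).
\end{equation}
If $P_y<P_x$ at every point, then Theorem \ref{Exact} applies to $x\otimes e_{12}$ and $y\otimes e_{12}$, as in the proof of Corollary \ref{Cat}. It gives $n(f(y)+f(e_{12}))\leq n(f(x)+f(e_{12}))$ for large $n$, hence $f(y)\leq f(x)$. In general, apply this to $x^{\otimes n}\otimes2$ and $y^{\otimes n}$, where $2\in\Cdb$. We get $nf(y)\leq nf(x)+f(2)$ for all $n$, which proves (\ref{Mono}).

Let $V$ be the set of all functions $\frac1n(P_x-P_y)$, with $n\geq1$ and $x,y\neq0$. By (\ref{Mult}) and Corollary \ref{Cont}, this is a $\mathbb Q$-linear subspace of $C(Q;\Rdb)$. It contains all profiles, and in particular all constants. By (\ref{Mono}) and multiplicativity, the formula
$$
\Phi\Bigl(\frac{P_x-P_y}{n}\Bigr)=\frac{f(x)-f(y)}{n}
$$
defines a positive $\mathbb Q$-linear map $\Phi\colon V\to\Rdb$, with $\Phi(P_x)=f(x)$. Comparing $g\in V$ with rational constants, we see that $\vert\Phi(g)\vert\leq\Phi(1)\max_Q\vert g\vert$.

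By (\ref{Sum}), the functions $\frac1nP_{x^{\otimes n}\oplus y^{\otimes n}}$ converge uniformly to $\max\{P_x,P_y\}$. Hence $(P_x-P_y)^+$ belongs to the closure of $V$, and this closure is a vector sublattice of $C(Q;\Rdb)$. It contains the constants and it separates points, by (\ref{Unit}). By the lattice form of the Stone-Weierstrass theorem, $V$ is dense. Thus $\Phi$ has a unique extension to a positive linear functional on $C(Q;\Rdb)$, and we conclude by the Riesz representation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Proposition \ref{Contr} shows that (ii) implies (i). Assume (i). For $x\neq0$, the sequence $\kappa\N(x^{\otimes n})$ is submultiplicative and the sequence $\kappa^{-1}\N(x^{\otimes n})$ is supermultiplicative. Hence $F(x)=\lim_n\N(x^{\otimes n})^{1/n}$ exists, and
\begin{equation}\label{Equiv}
\kappa^{-1}\N(x)\leq F(x)\leq\kappa\,\N(x).
\end{equation}
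The functional $F$ is invariant under isomorphisms and satisfies $F(cx)=\vert c\vert F(x)$ and $F(x\otimes y)=F(x)F(y)$. Since $M\vn M^{\otimes\infty}\simeq M^{\otimes\infty}$, we have $F(1)=1$ in every probability space $M$.

We now check that Markov maps decrease $F$, by the infinite tensor product argument of \cite[Section 5]{LZ}. By (\ref{Tilde}), it suffices to consider $T\colon M\to M$. Let $E_n$ be the state preserving conditional expectation from $M^{\otimes\infty}$ onto $M^{\otimes n}$. Any point-$w^*$ cluster point of the maps $T^{\otimes n}\circ E_n$ is a Markov map on $M^{\otimes\infty}$, and it sends $x^{\otimes n}\otimes1$ to $T(x)^{\otimes n}\otimes1$ for all $n$. By (i) and (\ref{Equiv}), there is a constant $C$ such that $F(T(x))^n\leq CF(x)^n$ for all $n$. Hence $F(T(x))\leq F(x)$.

Let $\mu$ be the measure given by Theorem \ref{Rep}. It is non-zero because $F$ is not constant. Let $x$ satisfy $F(x)=1$, so that $\int_QP_x\,d\mu=0$, and consider
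$$
w_n=x^{\otimes n}\oplus1\in M^{\otimes n}\oplus\Cdb.
$$
By (\ref{Sum}) and (\ref{Mono}), we have $F(x^{\otimes n}\oplus0)\leq1$ and $F(0\oplus1)\leq1$. The triangle inequality for $\N$ and (\ref{Equiv}) then give $F(w_n)\leq2\kappa^2$. On the other hand, $P_{w_n}\geq nP_x^+-\log2$, by (\ref{Sum}). Therefore
$$
n\int_QP_x^+\,d\mu\leq\log(2\kappa^2)+\mu(Q)\log2,\qquad n\geq1.
$$
Thus $\int_QP_x^+\,d\mu=0$. Since $P_x$ is continuous and has integral zero, it vanishes on the support of $\mu$.

Fix a point $\alpha$ in this support. We have shown that $F(x)=1$ implies $\norm{x}_\alpha=1$. By homogeneity, $F=\norm{\,\cdot\,}_\alpha$, and (ii) follows from (\ref{Equiv}). Finally, any $\alpha$ as in (ii) satisfies $\norm{\,\cdot\,}_\alpha=F$, by (\ref{Mult}). So uniqueness follows from (\ref{Unit}).
\end{proof}

\begin{corollary}\label{Cor}
\
\begin{itemize}
\item[(1)] Let $\N$ be a $1$-multiplicative invariant norm. All unital positive state preserving maps $M\to M$ are bounded for $\N$ if and only if, for some $1\leq p\leq\infty$, we have $\N(x)=\norm{D^{\frac1{2p}}xD^{\frac1{2p}}}_{L^p(M,\varphi)}$ for all $(M,\varphi)$ and all $x\in M$.
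\item[(2)] Let $1\leq p<2$ and $\theta\in[0,1]$. All Markov maps are bounded for the norm (\ref{Def}) if and only if $1-p/2\leq\theta\leq p/2$.
\end{itemize}
\end{corollary}

\begin{proof}
In (1), the ``if'' part is \cite[Theorem 5.1]{HJX}. For the other part, Theorem \ref{Main} gives $\N=\norm{\,\cdot\,}_{(a,b)}$. Equip $\bigoplus_{k\geq1}M_2$ with the state $\bigoplus_k2^{-k}\omega_{s_k,1-s_k}$, where $s_k\to0$. Transposition is unital, positive and state preserving, and it exchanges $e_{12}$ and $e_{21}$ in each summand. The ratio of their norms is $(s_k/(1-s_k))^{a-b}$, so boundedness forces $a=b$.

For (2), apply Theorem \ref{Main} to $\N=\norm{\,\cdot\,}_\alpha$, and recall that this norm determines $\alpha$.
\end{proof}

\begin{remark}\label{Exotic}
Theorem \ref{Main} becomes false if (i) is only required for Markov maps which commute with the modular group $\sigma^\varphi$. Let $M_{\rm ap}$ be the von Neumann algebra generated by the eigenoperators of $\sigma^\varphi$. It is $\sigma^\varphi$-invariant, so there is a state preserving conditional expectation $E_{\rm ap}\colon M\to M_{\rm ap}$. Consider the invariant norm
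$$
\N(x)=\norm{E_{\rm ap}(x^*x)}^{1/2}.
$$
By the mean ergodic theorem, $E_{\rm ap}$ acts on the GNS space as the projection onto the closed span of the eigenvectors of the modular operator. This projection is compatible with tensor products, so $\N$ is $1$-multiplicative. A Markov map $T$ which commutes with $\sigma^\varphi$ also commutes with $E_{\rm ap}$. Since $T(x)^*T(x)\leq T(x^*x)$, it contracts $\N$.

However, $\N$ is the operator norm on matrix algebras, whereas $\N(x)=\varphi(x^*x)^{1/2}$ when $M_{\rm ap}=\Cdb$. The latter holds for the free Araki-Woods factor \cite{Sh} of the regular representation of $\Rdb$, with its vacuum state. Hence $\N$ is none of the norms (\ref{Def}).
\end{remark}

\begin{remark}
No open part of $Q$ can be left out of Theorem \ref{Exact}. Indeed, let $U\subset Q$ be non-empty and open. The density of $V$ provides $x,y$ such that $P_y<P_x$ outside $U$ and $P_y>P_x$ at some point of $U$. Then $x\otimes e_{12}$ and $y\otimes e_{12}$ satisfy (i), (ii), and (iii) outside $U$, but the conclusion fails for every $n$.

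On the other hand, Theorem \ref{Exact} does not decide the case when $P_y\leq P_x$ and the two profiles touch. This always happens if $x$ and $y$ are positive with the same mean, since their norms at $(\frac12,\frac12)$ then coincide. Theorem \ref{Rate} and Corollary \ref{Cat} do apply to such pairs.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AN} G. Aubrun and I. Nechita, {\it The multiplicative property characterizes $\ell_p$ and $L_p$ norms}, Confluentes Math. 3 (2011), 637--647.
\bibitem{Add} {\it Characterization of additive quantum R\'enyi divergences}, preprint, arXiv:2612.50025.
\bibitem{Choi} M.-D. Choi, {\it A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. 18 (1974), 565--574.
\bibitem{DFLY} R. Duan, Y. Feng, X. Li and M. Ying, {\it Multiple-copy entanglement transformation and entanglement catalysis}, Phys. Rev. A 71 (2005), 042319.
\bibitem{FPP} C. Fern\'andez-Gonz\'alez, C. Palazuelos and D. P\'erez-Garc\'{\i}a, {\it The natural rearrangement invariant structure on tensor products}, J. Math. Anal. Appl. 343 (2008), 40--47.
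\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, {\it A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010), 2125--2165.
\bibitem{Hiai} F. Hiai, {\it Lectures on selected topics in von Neumann algebras}, EMS Press, Berlin, 2021.
\bibitem{HMT} F. Hiai, M. Mosonyi and M. Tomamichel, {\it Hockey stick $f$-divergences}, preprint, arXiv:2607.08760.
\bibitem{JL} M. Junge and N. LaRacuente, {\it Strong converse rate for asymptotic hypothesis testing in type III}, preprint, arXiv:2507.07989.
\bibitem{JX} M. Junge and Q. Xu, {\it Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. 31 (2003), 948--995.
\bibitem{KU} S. Kato and Y. Ueda, {\it A remark on non-commutative $L^p$-spaces}, arXiv:2307.01790.
\bibitem{Ko} H. Kosaki, {\it Applications of the complex interpolation method to a von Neumann algebra: noncommutative $L^p$-spaces}, J. Funct. Anal. 56 (1984), 29--78.
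\bibitem{LZ} C. Le Merdy and S. Zadeh, {\it On the extension of positive maps to Haagerup non-commutative $L^p$-spaces}, Forum Math., arXiv:2404.04400.
\bibitem{Lo} R. Longo, {\it Axioms for relative entropy}, preprint, arXiv:2611.21549.
\bibitem{MO} M. Mosonyi and T. Ogawa, {\it Quantum hypothesis testing and the operational interpretation of the quantum R\'enyi relative entropies}, Comm. Math. Phys. 334 (2015), 1617--1648.
\bibitem{MPST} X. Mu, L. Pomatto, P. Strack and O. Tamuz, {\it From Blackwell dominance in large samples to R\'enyi divergences and back again}, Econometrica 89 (2021), 475--506.
\bibitem{Pa} V. Paulsen, {\it Completely bounded maps and operator algebras}, Cambridge University Press, Cambridge, 2002.
\bibitem{PVW} C. Perry, P. Vrana and A. H. Werner, {\it The semiring of dichotomies and asymptotic relative submajorization}, IEEE Trans. Inform. Theory 68 (2022), 311--321.
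\bibitem{Pe} D. Petz, {\it Monotone metrics on matrix spaces}, Linear Algebra Appl. 244 (1996), 81--96.
\bibitem{Sh} D. Shlyakhtenko, {\it Free quasi-free states}, Pacific J. Math. 177 (1997), 329--368.
\bibitem{VTH} F. Verhagen, M. Tomamichel and E. Haapasalo, {\it Conditions for large-sample majorization of pairs of flat states in terms of $\alpha$-$z$ relative entropies}, arXiv:2507.07520.
\end{thebibliography}
\end{document}
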